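# Adding a free particle: a short proof of the free-energy estimate and the overdamped limit for approximate Vlasov–Fokker–Planck solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duong, Lamacz, Peletier and Sharma proved that, along any curve of measures, the large-deviation rate functional of the Vlasov–Fokker–Planck equation controls the growth of the free energy and the integrated Fisher information. From this they deduced the overdamped limit for approximate solutions. Their proof develops an existence, comparison and hypoelliptic regularity theory for a dual equation. We give an elementary proof of both results under the original hypotheses. We add a small independent Gaussian particle in free flight to the given curve. This makes the curve smooth and increases its control cost by an arbitrarily small amount, so the formal entropy computation becomes a proof.

## 1. Setting and results

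Let $n=2d$, $x=(q,p)\in\mathbb R^d\times\mathbb R^d$, $m>0$ and $H(x)=|p|^2/2m+V(q)$. The hypotheses are those of [1].

* **(V1)** $V\in C^2(\mathbb R^d)$ has bounded second derivatives, $V\ge0$, $|\nabla V|^2\le C(1+V)$, and $e^{-V}\in L^1$.
* **(V2)** $\psi\in C^2\cap W^{1,1}(\mathbb R^d)$ is even, has bounded first and second derivatives, and satisfies $\int\psi*\nu\,d\nu\ge0$ for probability measures $\nu$.

Convolution with $\psi$ acts in the position variable. Since $\psi$ is Lipschitz and integrable, it is bounded.

Write $\nu(f)=\int f\,d\nu$, and identify absolutely continuous measures with their densities. Let $\pi=e^{-H}/\int e^{-H}$, and let $\operatorname{Ent}(\nu)$ be the relative entropy of $\nu$ with respect to $\pi$. The free energy is
$$
\mathcal F(\nu)=\operatorname{Ent}(\nu)+\Psi(\nu),\qquad \Psi(\nu)=\tfrac12\nu(\psi*\nu)\ge0 .
$$
The relative Fisher information in the momentum variable is
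$$
\mathcal I(\nu)=\sup_{\varphi\in C_c^\infty(\mathbb R^n)}\nu\big(2A\varphi-|\nabla_p\varphi|^2\big),\qquad A=\Delta_p-\frac pm\cdot\nabla_p .
$$

Spaces of measures carry the narrow topology. For $\gamma>0$ and $\rho\in C([0,T];\mathcal P(\mathbb R^n))$, put
$$
\Phi_t=\psi*\rho_t,\qquad b_t=\gamma\Big(\frac pm,\,-\nabla V-\nabla\Phi_t\Big),\qquad \mathcal L_t=b_t\cdot\nabla+\gamma^2A,
$$
and $\|h\|_\rho^2=\int_0^T\rho_t(|h_t|^2)\,dt$. The rescaled Vlasov–Fokker–Planck equation is $\partial_t\rho=\mathcal L_t^*\rho$. Its rate functional is
$$
I^\gamma(\rho)=\sup_f\Big\{\ell(f)-\frac{\gamma^2}2\|\nabla_pf\|_\rho^2\Big\},\qquad
\ell(f)=\rho_T(f_T)-\rho_0(f_0)-\int_0^T\rho_t(\partial_tf+\mathcal L_tf)\,dt .
$$
We take the supremum over $f\in C_c^\infty([0,T]\times\mathbb R^n)$. The class $C_b^{1,2}$ used in [1] can only increase $I^\gamma$, so the theorems below imply their versions with that class.

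**Theorem 1** (the a priori estimate, [1, Theorem 2.3]). *If $I^\gamma(\rho)<\infty$ and $\mathcal F(\rho_0)<\infty$, then for every $t\in[0,T]$,*
$$
\mathcal F(\rho_t)+\frac{\gamma^2}2\int_0^t\mathcal I(\rho_s)\,ds\le\mathcal F(\rho_0)+I^\gamma(\rho), \tag{1}
$$
$$
\frac12\rho_t(H)\le\mathcal F(\rho_0)+I^\gamma(\rho)+\log\frac{\int e^{-H/2}}{\int e^{-H}} . \tag{2}
$$

Let $\xi^\gamma(q,p)=q+p/\gamma$, and let $M(dp)\propto e^{-|p|^2/2m}dp$ be the Maxwellian probability measure. For $\sigma\in C([0,T];\mathcal P(\mathbb R^d))$ define $I(\sigma)=\sup_{g\in C_b^{1,2}}J(\sigma,g)$, where
$$
J(\sigma,g)=\sigma_T(g_T)-\sigma_0(g_0)-\int_0^T\sigma_t\Big(\partial_tg+\Delta g-\nabla(V+\psi*\sigma_t)\cdot\nabla g+\tfrac12|\nabla g|^2\Big)dt .
$$
This is the rate functional of the overdamped equation $\partial_t\sigma=\Delta\sigma+\operatorname{div}\big(\sigma\nabla(V+\psi*\sigma)\big)$.

**Theorem 2** (the overdamped limit, [1, Theorem 2.4, Lemma 2.5, Theorem 2.6]). *Let $\gamma\to\infty$ along a sequence, and suppose that $I^\gamma(\rho^\gamma)+\mathcal F(\rho^\gamma_0)$ is bounded. Put $\sigma^\gamma_t=\xi^\gamma_\#\rho^\gamma_t$.*

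1. *Along a subsequence, $\rho_t^\gamma\,dt\to\rho$ narrowly on $[0,T]\times\mathbb R^n$, and $\sigma^\gamma\to\sigma$ in $C([0,T];\mathcal P(\mathbb R^d))$.*
2. *For any such subsequence, $\rho=\sigma_t(dq)M(dp)\,dt$. In particular, for a.e. $t$, the position marginal of $\rho_t$ is $\sigma_t$ and $\mathcal I(\rho_t)=0$.*
3. *For any such subsequence, $\liminf I^\gamma(\rho^\gamma)\ge I(\sigma)$.*

## 2. Previous work and what is new

For exact solutions, the overdamped limit goes back to Kramers [2] and Nelson [3]. See Choi and Tse [4] for quantitative results. For approximate solutions the difficulty is Theorem 1: the curve consists only of measures, the error in the equation is only square integrable, and there is no diffusion in $q$.

The only complete proof of Theorem 1 that I know is that of [1, Appendices B and C]. It proceeds through:

* a dual Hamilton–Jacobi equation and its Hopf–Cole transform;
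* density and trace theorems in a weighted kinetic Sobolev space;
* existence by Lions' theorem;
* a comparison principle and barriers at infinity;
* Bouchut's hypoelliptic regularity estimates;
* two successive regularizations of the dual solution.

The closest recent result is the kinetic chain rule of Brigati, Carlier, Dolbeault and Quattrocchi [5, Theorem 1]. It treats a free energy without $V$ and $\psi$, for measures with finite second moments, at almost every pair of times. It assumes that the free energy and Fisher information are integrable in time, which is what Theorem 1 must establish. Its proof uses space-time Galilean convolution, strong convergence of forces and entropy gradients, and the Wasserstein chain rule. Li and Lu [6] approximate controlled kinetic paths by successive mollifications in time, position and velocity, for smooth convex potentials.

**What is new** is a direct proof of Theorem 1 that needs no dual equation, regularity theory or Wasserstein calculus. We convolve once, in space only, with a Gaussian carried by free transport. This commutes with both free transport and $\Delta_p$. The only error comes from the force, which is Lipschitz and acts in the same direction as the noise. That error is therefore an $O(\delta)$ addition to the control. Young's inequality is applied before the smoothing is removed, so the entropy and Fisher information pass to the limit by lower semicontinuity alone.

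The kernel is not new. It is the Galilean convolution of Silvestre [7], used in [8, Lemma 4.9] and [5], without the averaging in time. Bounding a mollified velocity field by Jensen's inequality is also classical [9, §8.1]. The deduction of Theorem 2 follows the strategy of [1], including Kramers' map $\xi^\gamma$. No result from these papers is used below.

One further point concerns the generality of (V1). The right side of (2) can be infinite, for example when $V=\frac{3d}4\log(1+|q|^2)$. We therefore obtain moment bounds from Lemma 3 below instead of from (2).

The small-noise examples in [1, §§3–4] are separate applications and are not treated here. The a priori estimate of [1, §3] is derived in [1, Appendix D] from the estimate proved here, with a different friction coefficient.

Besides textbook measure theory and functional analysis, we use only that $\operatorname{Ent}$ is nonnegative, convex and narrowly lower semicontinuous, and that
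$$
\nu(\phi)\le\operatorname{Ent}(\nu)+\log\pi(e^\phi)\qquad\text{for Borel }\phi\ge0 . \tag{3}
$$
See [10, §1.4]. The functional $\mathcal I$ is also nonnegative and lower semicontinuous, directly from its definition.

## 3. Preliminaries

Let $L=\sup_x\|D^2H(x)\|$, in operator norm. The first lemma is a form of the known sub-Gaussian bound on $\nabla H$ under $\pi$; see, for example, [11, Appendix B.1].

**Lemma 3.** *Every $\nu\in\mathcal P(\mathbb R^n)$ satisfies $\frac3{8L}\,\nu(|\nabla H|^2)\le\operatorname{Ent}(\nu)+n\log2$.*

*Proof.* The map $S(x)=x-\nabla H(x)/2L$ is injective, and $\det DS\ge2^{-n}$. Taylor's formula gives $H\circ S\le H-\frac3{8L}|\nabla H|^2$. Hence
$$
\int e^{\frac3{8L}|\nabla H|^2-H}\le\int e^{-H\circ S}\le2^n\int e^{-H}.
$$
Apply (3). ∎

Until the end of Section 4, fix $\gamma$ and $\rho$ as in Theorem 1. Constants $C$ may depend on them, but not on regularization parameters. A *test function* is a function $f$ on $[0,T]\times\mathbb R^n$ such that $f$, $\partial_tf$, $\nabla f$ and $D_p^2f$ are bounded and continuous.

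**Lemma 4.** *We have $\sup_t\rho_t(|\nabla H|^2)<\infty$. There is an $\mathbb R^d$-valued field $h$, the control, with $\frac12\|h\|_\rho^2\le I^\gamma(\rho)$ and*
$$
\rho_t(f_t)-\rho_0(f_0)=\int_0^t\rho_s\big(\partial_sf+\mathcal L_sf+\gamma h\cdot\nabla_pf\big)\,ds \tag{4}
$$
*for every test function $f$ and every $t\in[0,T]$.*

*Proof.* Replacing $f$ by $\lambda f$ in the definition of $I^\gamma$ and optimizing over $\lambda\in\mathbb R$ gives
$$
|\ell(f)|\le\sqrt{2I^\gamma(\rho)}\,\|\gamma\nabla_pf\|_\rho .
$$
The Riesz representation theorem provides $h$ with the stated bound, satisfying (4) for $f\in C_c^\infty$ and $t=T$. A cutoff in time and the continuity of $\rho$ give (4) for every $t$. By density, (4) holds for compactly supported test functions.

It then holds for every test function with $\mathcal Lf\in L^1(\rho_s\,ds)$. To see this, apply it to $f\chi(x/R)$, where $\chi\in C_c^\infty$ equals $1$ near $0$. The coefficients of $\mathcal L$ grow at most linearly, so the terms containing derivatives of $\chi$ are dominated by $C(1+|h|)$. They tend to zero pointwise as $R\to\infty$.

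Now put $W=1+|\nabla H|^2$ and $W_\varepsilon=W/(1+\varepsilon W)$. Then $W_\varepsilon$ is a test function, and
$$
|\nabla W_\varepsilon|\le\frac{2LW_\varepsilon}{\sqrt W}\le2L\sqrt{W_\varepsilon},\qquad \Delta_pW_\varepsilon\le\frac{2d}{m^2}.
$$
The first-order coefficients of $\mathcal L$ are bounded by $C\sqrt W$. So $\mathcal LW_\varepsilon$ is bounded, and (4) gives
$$
\rho_t(W_\varepsilon)\le\rho_0(W)+\tfrac12\|h\|_\rho^2+C\int_0^t\big(1+\rho_s(W_\varepsilon)\big)\,ds .
$$
Here $\rho_0(W)<\infty$ by Lemma 3. Gronwall's lemma and $\varepsilon\downarrow0$ give $\sup_t\rho_t(W)<\infty$. Consequently $\mathcal Lf$ is integrable for every test function. ∎

**Lemma 5.** *Put $P_s(x)=\frac\gamma m\,p\cdot\nabla\Phi_s(q)$. Then $\Psi(\rho_t)-\Psi(\rho_0)=\int_0^t\rho_s(P_s)\,ds$.*

*Proof.* Taking $f(x)=\psi(q'-q)$ in (4) gives
$$
\partial_s\Phi_s(q')=-\frac\gamma m\int p\cdot\nabla\psi(q'-q)\,\rho_s(dx).
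$$
The right side is bounded and jointly continuous, because $\rho$ is narrowly continuous and $\sup_s\rho_s(|p|^2)<\infty$. Thus $\Phi$ is a test function. Since $\nabla\psi$ is odd, $\rho_s(\partial_s\Phi_s)=\rho_s(P_s)$. Also $\mathcal L_s\Phi_s=P_s$ and $\nabla_p\Phi_s=0$. Take $f=\Phi/2$ in (4). ∎

## 4. Proof of Theorem 1

### Step 1. Add a free particle

For $0<\delta\le1$, consider the probability density
$$
K_t(q,p)=c_\delta\exp\Big(-\frac{|q-\gamma tp/m|^2+|p|^2}{2\delta^2}\Big).
$$
It solves the free transport equation $\partial_tK+\frac\gamma mp\cdot\nabla_qK=0$. For each $t$, take independent random variables $X_t\sim\rho_t$ and $N_t\sim K_t$. Then $\mathbb E|N_t|^2\le C\delta^2$, and $Y_t=X_t+N_t$ has the smooth positive density
$$
u_t=K_t*\rho_t ,
$$
where the convolution is on $\mathbb R^n$.

Write
$$
\mathcal L_t=\frac\gamma mp\cdot\nabla_q+a_t\cdot\nabla_p+\gamma^2\Delta_p,\qquad a_t=-\gamma\nabla(V+\Phi_t)-\gamma^2\frac pm .
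$$
The force $a_t$ is Lipschitz, uniformly in $t$. Fix $y=(q',p')$ and take $f_t(x)=K_t(y-x)$ in (4). The equation for $K$ gives
$$
\Big(\partial_t+\frac\gamma mp\cdot\nabla_q\Big)f=-\frac\gamma m\,p'\cdot(\nabla_qK_t)(y-x).
$$
Hence $t\mapsto u_t(y)$ is absolutely continuous for each $y$, and
$$
\partial_tu=-\frac\gamma mp\cdot\nabla_qu-\operatorname{div}_p\big[K*((a+\gamma h)\rho)\big]+\gamma^2\Delta_pu . \tag{5}
$$

Define a new control $k$ by $(a+\gamma k)u=K*((a+\gamma h)\rho)$. Equivalently,
$$
k_t(Y_t)=\mathbb E\Big[h_t(X_t)+\frac{a_t(X_t)-a_t(Y_t)}\gamma\,\Big|\,Y_t\Big].
$$
Conditional expectation is a contraction in $L^2$, and $|a_t(X_t)-a_t(Y_t)|\le C|N_t|$. Therefore
$$
\|k\|_u\le\|h\|_\rho+C\delta . \tag{6}
$$
So $u$ solves the same controlled equation as $\rho$, with the same force $a$, at almost no extra cost.

### Step 2. Differentiate the entropy

Put $w=\nabla\log(u/\pi)=\nabla u/u+\nabla H$, and let $w_p$ be its momentum component. Equation (5) reads
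$$
\partial_tu=-\operatorname{div}(uv),\qquad v=b+\big(0,\ \gamma k-\gamma^2w_p\big).
$$

We first check integrability for fixed $\delta$. By Cauchy–Schwarz,
$$
\int\frac{|\nabla u_t|^2}{u_t}\le\int\frac{|\nabla K_t|^2}{K_t}\le\frac C{\delta^2}.
$$
Also $u_t(|\nabla H|^2)\le C$, by Lemma 4 and because $\nabla H$ is Lipschitz. Together with (6), this shows that $b,w,v\in L^2(u\,dx\,dt)$. Each term on the right of (5) belongs to $L^1(dx\,dt)$, because $K_t$ is Gaussian and $p,a,h\in L^1(\rho_t\,dt)$.

Choose continuous, compactly supported functions $\chi_j:(0,\infty)\to[0,1]$ increasing to $1$. Define $\beta_j$ by
$$
\beta_j''(r)=\chi_j(r)/r,\qquad \beta_j(1)=\beta_j'(1)=0 .
$$
Then $\beta_j'$ is bounded and $0\le\beta_j(r)\uparrow r\log r-r+1$. Multiply the equation by $\beta_j'(u/\pi)$ and integrate by parts:
$$
\int\beta_j(u_t/\pi)\,d\pi=\int\beta_j(u_0/\pi)\,d\pi+\int_0^t\!\!\int\chi_j(u/\pi)\,(v\cdot w)\,u\,dx\,ds .
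$$
There is no boundary term, since $\int\operatorname{div}G=0$ for any $C^1$ field $G$ with $G,\operatorname{div}G\in L^1$. Monotone and dominated convergence give
$$
\operatorname{Ent}(u_t)=\operatorname{Ent}(u_0)+\int_0^tu_s(v\cdot w)\,ds . \tag{7}
$$

Since $\operatorname{div}b=0$, we have $\int b\cdot\nabla u=0$. Moreover $b\cdot\nabla H=-P$. Thus
$$
u_s(v\cdot w)=u_s\big(-P+\gamma k\cdot w_p-\gamma^2|w_p|^2\big)
\le u_s\Big(-P+\frac12|k|^2-\frac{\gamma^2}2|w_p|^2\Big).
$$
Finally, $\mathcal I(u_s)\le u_s(|w_p|^2)$, because for $\varphi\in C_c^\infty$,
$$
u_s\big(2A\varphi-|\nabla_p\varphi|^2\big)=u_s\big(-2w_p\cdot\nabla_p\varphi-|\nabla_p\varphi|^2\big)\le u_s(|w_p|^2).
$$
Inserting these bounds and (6) into (7), we obtain
$$
\operatorname{Ent}(u_t)+\int_0^tu_s(P_s)\,ds+\frac{\gamma^2}2\int_0^t\mathcal I(u_s)\,ds
\le\operatorname{Ent}(u_0)+\frac12\big(\|h\|_\rho+C\delta\big)^2 . \tag{8}
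$$

### Step 3. Let $\delta\to0$

The translate of $\rho_0$ by $z\in\mathbb R^n$ has relative entropy
$$
\operatorname{Ent}(\rho_0)+\rho_0\big(H(\cdot+z)-H\big)\le\operatorname{Ent}(\rho_0)+|z|\,\rho_0(|\nabla H|)+\frac L2|z|^2 .
$$
Since $u_0$ is the average of these translates over $z\sim K_0$, convexity gives
$$
\operatorname{Ent}(u_0)\le\operatorname{Ent}(\rho_0)+C\delta .
$$

Next, $|P_s(x+z)-P_s(x)|\le C(1+|p|)|z|$. By Lemmas 4 and 5,
$$
\int_0^tu_s(P_s)\,ds=\Psi(\rho_t)-\Psi(\rho_0)+O(\delta).
$$

For every $s$, $u_s\to\rho_s$ narrowly. Lower semicontinuity of $\operatorname{Ent}$ and $\mathcal I$, with Fatou's lemma, turns (8) into
$$
\operatorname{Ent}(\rho_t)+\Psi(\rho_t)-\Psi(\rho_0)+\frac{\gamma^2}2\int_0^t\mathcal I(\rho_s)\,ds\le\operatorname{Ent}(\rho_0)+\frac12\|h\|_\rho^2 .
$$
Since $\frac12\|h\|_\rho^2\le I^\gamma(\rho)$, this proves (1). Inequality (2) follows from (1) and (3) with $\phi=H/2$. ∎

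## 5. Proof of Theorem 2

We may assume $\gamma\ge1$. Constants are now independent of $\gamma$. Theorem 1 and Lemma 3 give
$$
\operatorname{Ent}(\rho_t^\gamma)+\rho_t^\gamma\big(|\nabla V|^2+|p|^2\big)\le C\quad\text{for all }t,
\qquad\int_0^T\mathcal I(\rho_t^\gamma)\,dt\le\frac C{\gamma^2}. \tag{9}
$$

**The coarse-grained equation.** Let $h^\gamma$ be the control of $\rho^\gamma$. For $g\in C_b^{1,2}$, take $f_t=g_t\circ\xi^\gamma$ in (4). The free transport and friction terms cancel, leaving
$$
\begin{aligned}
\sigma_t^\gamma(g_t)-\sigma_0^\gamma(g_0)
={}&\int_0^t\sigma_s^\gamma\big(\partial_sg+\Delta g-\nabla(V+\psi*\sigma_s^\gamma)\cdot\nabla g\big)\,ds\\
&+\int_0^t\rho_s^\gamma\big((h^\gamma+e^\gamma)\cdot(\nabla g)\circ\xi^\gamma\big)\,ds ,
\end{aligned}\tag{10}
$$
where
$$
e_s^\gamma(x)=\nabla(V+\psi*\sigma_s^\gamma)(q+p/\gamma)-\nabla(V+\psi*\rho_s^\gamma)(q).
$$
Since $\nabla V$ and $\nabla\psi$ are Lipschitz, $|e_s^\gamma|\le C\big(|p|+\rho_s^\gamma(|p|)\big)/\gamma$. Hence $\|e^\gamma\|_{\rho^\gamma}\le C/\gamma$. By (10) and Young's inequality, $J(\sigma^\gamma,g)\le\frac12\|h^\gamma+e^\gamma\|_{\rho^\gamma}^2$ for every $g$. Therefore
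$$
\sqrt{I(\sigma^\gamma)}\le\sqrt{I^\gamma(\rho^\gamma)}+C/\gamma . \tag{11}
$$

**Part 1: compactness.** For a Borel set $E$ and $\lambda>0$, (3) and (9) give
$$
\lambda\,\rho_t^\gamma(E)\le C+\log\big(1+e^\lambda\pi(E)\big).
$$
Choosing first $\lambda$ large and then $E$ the complement of a large ball shows that $\{\rho_t^\gamma\}_{t,\gamma}$ is tight. Hence $\rho_t^\gamma\,dt$ has a narrowly convergent subsequence.

Since $|\xi^\gamma|\le|q|+|p|$, the measures $\sigma_t^\gamma$ all lie in one compact subset of $\mathcal P(\mathbb R^d)$. For $g\in C_c^\infty(\mathbb R^d)$, (10) and Cauchy–Schwarz give
$$
|\sigma_t^\gamma(g)-\sigma_s^\gamma(g)|\le C_g|t-s|^{1/2}.
$$
Countably many such $g$ determine the topology of that compact set. The Arzelà–Ascoli theorem gives a further subsequence with $\sigma^\gamma\to\sigma$ in $C([0,T];\mathcal P(\mathbb R^d))$.

**Part 2: local equilibrium.** Let $\varphi\in C_c^\infty([0,T]\times\mathbb R^n)$. Use $\pm\varphi_t/\gamma$ in the definition of $\mathcal I(\rho_t^\gamma)$ and integrate in time. By (9),
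$$
\Big|\int_0^T\rho_t^\gamma(A\varphi_t)\,dt\Big|\le\frac{C_\varphi}\gamma ,
$$
so $\rho(A\varphi)=0$. Since $\rho(|p|^2)<\infty$, a cutoff in $p$ extends this identity to $\varphi=\theta(t,q)e^{i\zeta\cdot p}$, with $\theta\in C_c^\infty([0,T]\times\mathbb R^d)$ and $\zeta\in\mathbb R^d$.

Thus the $C^1$ function $G(\zeta)=\rho(\theta e^{i\zeta\cdot p})$ satisfies $\zeta\cdot\nabla G=-m|\zeta|^2G$. Integrating along rays gives
$$
G(\zeta)=G(0)\,e^{-m|\zeta|^2/2}.
$$
Because $\rho_t^\gamma(|\xi^\gamma-q|)\le C/\gamma$, we have $G(0)=\int_0^T\sigma_t(\theta_t)\,dt$. Uniqueness of Fourier transforms yields $\rho=\sigma_t(dq)M(dp)\,dt$. Finally, $\mathcal I(\sigma_t\otimes M)=0$, since $\int A\varphi\,dM=0$ for every $\varphi\in C_c^\infty$.

**Part 3: the liminf inequality.** Fix $g\in C_b^{1,2}$. For every $t$, both $\sigma_t^\gamma\to\sigma_t$ and $\sigma_t^\gamma\otimes\sigma_t^\gamma\to\sigma_t\otimes\sigma_t$ narrowly. The interaction term of $J$ is the integral of the bounded continuous function $\nabla\psi(q-q')\cdot\nabla g_t(q)$ against the product measure.

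The only unbounded integrand in $J$ is $\nabla V\cdot\nabla g$. It is uniformly integrable, because $\sigma_t^\gamma(|\nabla V|^2)\le C$ by (9) and the Lipschitz bound on $\nabla V$. Dominated convergence in $t$ and (11) now give
$$
J(\sigma,g)=\lim J(\sigma^\gamma,g)\le\liminf I(\sigma^\gamma)\le\liminf I^\gamma(\rho^\gamma).
$$
Taking the supremum over $g$ completes the proof. ∎
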